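# Einstein Spaces as Generalized Lagrange Spaces: Exact Modelling and the Critical Dimension Six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vacaru modelled Finsler–Lagrange structures on solutions of the Einstein equations by means of nonholonomic frame transforms. We determine when a change of coordinates is enough. Every smooth four-dimensional metric, of any signature, is locally the lift of a generalized Lagrange space. The same holds for every analytic metric in dimension six. In each even dimension from eight on, it fails for a generic Einstein metric. Thus all Riemannian Einstein metrics of dimension $2n\geq4$ are locally generalized Lagrange spaces if and only if $n\leq3$. For analytic four-metrics, the fundamental tensor can be chosen conformal to the Hessian of a regular Lagrangian.

**Keywords:** Einstein spaces, generalized Lagrange geometry, Finsler geometry, nonlinear connections, normal forms of metrics.

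MSC: 53B40, 53C25, 58A20, 83C05.

## 1 Introduction

The purpose of this article is to decide when a solution of the Einstein equations is itself a generalized Lagrange space.

Vacaru [1] argued that Finsler–Lagrange structures can be modelled on pseudo-Riemannian manifolds, including exact solutions in Einstein and string gravity. His construction identifies the horizontal and vertical blocks of a metric with one fundamental tensor through auxiliary vierbeins [1, §§3.2.2, 5.1]. These need not come from coordinates, so the outcome is an algebroid structure and not a piece of a tangent bundle. The method was extended to arbitrary metrics in [2, Theorem 2.1], with an imaginary unit for Lorentz signature. Frame transforms are still used in the recent formulation [3].

However, any two metrics of the same signature differ locally by a frame transform. These constructions therefore leave open whether the given metric tensor equals the lift of a fundamental tensor in some real coordinates. We call this **exact modelling**, and we prove the following.

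1. It is possible for every smooth four-metric, hence for every smooth spacetime of general relativity. No symmetry or ansatz is assumed (Theorem 1).
2. Every analytic four-metric is conformal to the lift of a Lagrangian Hessian. A Lagrangian or Finsler function given in advance can be used at the cost of two scalar factors (Theorem 2).
3. Exact modelling is possible for every analytic six-metric, for instance for every Calabi–Yau threefold (Theorem 3).
4. It is impossible for a generic Einstein metric in dimensions $8,10,12,\dots$, for any signature and cosmological constant (Theorem 4).

All statements are local. As in [1, §3.1.3], the nonlinear connection is part of the data of a generalized Lagrange space. We do not claim that it is the canonical connection of a Lagrangian.

Counting arbitrary functions suggests the threshold $n=3$, but proves neither half of it. In dimension six the equations are determined, yet in the Riemannian case every covector is characteristic. In higher dimensions, Einstein metrics modulo coordinate changes depend only on functions of $2n-1$ variables, so the usual count gives no obstruction.

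The article is organized as follows. Section 2 derives the equations for exact modelling. Sections 3 and 4 solve them in dimensions four and six. Section 5 proves the obstruction, and section 6 draws conclusions. The Appendix contains an analytic lemma and bibliographical comments.

### Notational remarks

The dimension is $d=2n$. Coordinates are $z=(x^i,y^i)$, and $\partial_i=\partial/\partial y^i$. Boldface $\mathbf g$ denotes the total metric. We write $a\circ u=a\otimes u+u\otimes a$, and a prime on $a,b,u,w$ selects the components $2,\dots,n$. A bare $C$ denotes a constant which may change from line to line.

## 2 N–adapted Metrics and Generalized Lagrange Spaces

### 2.1 Lifts of fundamental tensors

Suppose that the vertical block $g_{ij}=\mathbf g(\partial_i,\partial_j)$ is nondegenerate. There is a unique **nonlinear connection** $N$ for which the vectors $e_i=\partial/\partial x^i-N_i^k\partial_k$ are orthogonal to all $\partial_j$. With $\delta y^i=dy^i+N^i_kdx^k$, we have

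$$\mathbf g=h_{ij}\,dx^idx^j+g_{ij}\,\delta y^i\delta y^j. \tag{1}$$

If $h=g$, this is the Sasaki lift of the **generalized Lagrange space** with fundamental tensor $g_{ij}(x,y)$ and connection $N$ [4].

A Sasaki lift has even index, so it is never Lorentzian. To cover odd indices with real objects, we reverse the sign of the horizontal block along the Liouville vector $y$. Put

$$g^{(\epsilon)}_{ij}=g_{ij}-(1-\epsilon)\frac{y_iy_j}{y_ky^k},\qquad y_i=g_{ij}y^j, \tag{2}$$

with $\epsilon=1$ if the index of $\mathbf g$ is even and $\epsilon=-1$ if it is odd. Thus $g^{(1)}=g$, and for $\epsilon=-1$ we require $y_ky^k\neq0$. Formula (2) is covariant under the coordinate changes of a tangent bundle. A positive definite $g$ gives a Riemannian lift for $\epsilon=1$ and a Lorentzian lift for $\epsilon=-1$.

We call $(x,y)$ a **Lagrange chart** for $\mathbf g$ if

$$\Phi(\mathbf g):=h-g^{(\epsilon)}=0. \tag{3}$$

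At one given point, (3) can always be satisfied with $N=0$, $g=\mathrm{diag}(\pm1)$ and, if $\epsilon=-1$, $y=y_0:=(1,0,\dots,0)$. We call such coordinates **standard** at that point.

### 2.2 Deformations by coordinate transforms

Under a variation $\gamma$ of $\mathbf g$, the vectors $e_i$ change by vertical vectors. Hence $\Phi$ changes by

$$D\gamma=\big(\gamma(e_i,e_j)\big)-\rho\big(\gamma(\partial_i,\partial_j)\big),$$

where $\rho$ is the derivative of $g\mapsto g^{(\epsilon)}$. For $\epsilon=1$, $\rho$ is the identity. For $\epsilon=-1$, at a point where $g$ is diagonal and $y=y_0$, it changes the sign of the entries having an index $1$.

An infinitesimal coordinate change $X$ changes $\Phi$ by $EX:=D(\mathcal L_X\mathbf g)$. Put $u_i=\mathbf g(X,e_i)$ and $w_i=\mathbf g(X,\partial_i)$. For a covector $\xi$, put $a_i=\xi(e_i)$ and $b_i=\xi(\partial_i)$. The symbol of $E$ is

$$\sigma(\xi)(u,w)=a\circ u-\rho(b\circ w). \tag{4}$$

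We need two facts about its kernel.

**(K+)** Let $\epsilon=1$ and let $a,b$ be independent. Then $\ker\sigma(\xi)$ is spanned by $(u,w)=(b,a)$, by unique factorization of quadratic forms.

**(K−)** Let $\epsilon=-1$, $n\geq3$, and let $a',b'$ be independent. The entries of (4) with both indices at least $2$ vanish exactly when $(u',w')=c(b',a')$. The entries $(1j)$, $j\geq2$, then vanish exactly when $u_1=-cb_1$ and $w_1=-ca_1$. The entry $(11)$ then equals $-4c\,a_1b_1$.

For $\epsilon=1$, define a vector field $X_f$ by $u_i=\partial_if$, $w_i=e_if$. For any metric (1),

$$(EX)_{ij}=e_iu_j+e_ju_i-\partial_iw_j-\partial_jw_i-\mathbf g\big(X,\nabla_{e_i}e_j+\nabla_{e_j}e_i-2\nabla_{\partial_i}\partial_j\big).$$

For $X=X_f$ the second derivatives combine into $[e_i,\partial_j]f+[e_j,\partial_i]f$. Therefore

$$Tf:=EX_f$$

is an operator of **first** order, whose coefficients depend on the 1-jet of $\mathbf g$. In a Lagrange chart, the Koszul formula gives its symbol:

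$$T(\xi)_{ij}=(\partial_ig_{jm}+\partial_jg_{im})\,g^{mk}a_k+(\text{terms linear in }b). \tag{5}$$

The terms in $b$ vanish if $N=0$ and $g$ does not depend on $x$.

## 3 Exact Modelling in Four Dimensions

### 3.1 Smooth metrics

**Theorem 1.** *Every smooth pseudo-Riemannian four-manifold has a smooth Lagrange chart around each point.*

*Proof.* We first complete (4) to a square symbol. At the centre of standard coordinates its three entries are

$$2(a_1u_1-\epsilon b_1w_1),\qquad 2(a_2u_2-b_2w_2),\qquad a_1u_2+a_2u_1-\epsilon(b_1w_2+b_2w_1).$$

Add the fourth row

$$b_1u_1+\epsilon a_1w_1+b_2u_2+a_2w_2. \tag{6}$$

Write $a_j+ib_j=r_je^{i\theta_j}$. Use the basis $(b_1,\epsilon a_1),(a_1,-\epsilon b_1)$ for $(u_1,w_1)$ and the basis $(b_2,a_2),(a_2,-b_2)$ for $(u_2,w_2)$. The matrix becomes block triangular, and the original determinant is found to be $\pm4q$, where

$$q=r_1^2(a_1b_2-\epsilon a_2b_1)+r_2^2(a_1b_2-a_2b_1).$$

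We claim that $\nabla q\neq0$ for real $\xi\neq0$. For $\epsilon=1$ this is clear, since $q=|\xi|^2(a_1b_2-a_2b_1)$. For $\epsilon=-1$,

$$q=r_1^3r_2\sin(\theta_1+\theta_2)+r_1r_2^3\sin(\theta_2-\theta_1).$$

If $r_1r_2\neq0$, vanishing of the radial derivatives forces both sines to vanish. Vanishing of the angular derivatives forces both cosines to vanish. These conditions are incompatible. If exactly one $r_j$ is zero, the gradient in $(a_j,b_j)$ is nonzero. This proves the claim.

Now translate standard coordinates so that the point is $z=0$, and let $\mathbf g_\tau$ have the matrix $\mathbf g(\tau z)$. Let $B$ be the unit ball. For $\varphi\in C^\infty(\bar B,\mathbb R^4)$ near the identity, put

$$\Phi_\tau(\varphi)=\Phi(\varphi^*\mathbf g_\tau),$$

with $y$ in (2) replaced by $y_0+\tau y$. Then $\Phi_0(\mathrm{id})=0$.

Append the constant coefficient row (6) to the linearization of $\Phi_\tau$ in $\varphi$. This gives a square first order operator $\mathcal S$. Let $\mathcal C$ be the third order operator whose symbol is the adjugate of the principal symbol of $\mathcal S$. Then $\mathcal{SC}$ has a real scalar principal symbol. At $(\mathrm{id},0)$ it is a nonzero constant multiple of $q(\partial/\partial z)$.

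After division by this constant, $\mathcal{SC}$ has the form $\mathcal P_c$ of Lemma A in the Appendix. The coefficients $c$ are smooth functions of $\tau$, $z$ and a finite jet of $\varphi$, and they vanish at $(\mathrm{id},0)$. Extend them, and the right-hand sides, from $\bar B$ to a torus by a Seeley extension operator. Lemma A then gives a smooth tame family of right inverses of $\mathcal S$. Taking the fourth right-hand side to be zero gives such a family for the derivative of

$$(\varphi,\tau)\longmapsto(\Phi_\tau(\varphi),\tau).$$

A smooth tame map between tame spaces whose derivative has a smooth tame family of right inverses has a smooth local right inverse [5, Theorem III.1.1.3]. Hence there are $\varphi_\tau\to\mathrm{id}$ with $\Phi_\tau(\varphi_\tau)=0$. For small $\tau>0$, the map $z\mapsto\tau\varphi_\tau(z/\tau)$, with $y$ shifted by $y_0$, is the required chart. ∎

### 3.2 Lagrangians and Finsler functions

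For a regular Lagrangian $L$, write ${}^Lg_{ij}=\frac12\partial_i\partial_jL$. A Finsler function $F$ corresponds to $L=F^2$.

**Theorem 2.** *Let $\mathbf g$ be an analytic four-metric. Near each point the following hold.*

*(a) There are coordinates, a regular Lagrangian $L$ and a function $\varkappa$ with*

$$\mathbf g=e^{\varkappa}\big({}^Lg^{(\epsilon)}_{ij}dx^idx^j+{}^Lg_{ij}\,\delta y^i\delta y^j\big).$$

*(b) Let $L$ be any analytic regular Lagrangian whose lift has the signature of $\mathbf g$ at some point. There are coordinates with values near that point, and functions $\varkappa_1,\varkappa_2$, with*

$$\mathbf g=e^{\varkappa_1}\,{}^Lg^{(\epsilon)}_{ij}dx^idx^j+e^{\varkappa_2}\,{}^Lg_{ij}\,\delta y^i\delta y^j.$$

*Proof.* We use the Cauchy–Kovalevskaya theorem in the following form. If a 1-jet solves a determined analytic first order system and has a real noncharacteristic covector, then it extends to an analytic solution.

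Note also that in dimension two, if $b$ is not null and $b\circ w$ is a multiple of the metric, then $w=0$. Indeed, evaluation on $\ker b$ shows that the multiple is zero.

(a) The unknowns are a coordinate change and two functions $p_1,p_2$. We impose (3) and require the matrix $\partial_ip_j$ to be proportional to $g_{ij}$. These are six equations. They hold at the centre of standard coordinates for $p_j=g_{jk}y^k$, with $g_{jk}$ frozen there.

Take $a=(1,0)$, $b=(0,1)$, and let $(u,w,\pi)$ lie in the kernel of the symbol. Then $b\otimes\pi-b\circ w$ is a multiple of $g$. The skew part gives $\pi=\ell b$, and the symmetric part then gives $w=\ell b/2$. The entry $(22)$ of (4) gives $\ell=0$. Finally $a\circ u=0$ gives $u=0$. So the covector is noncharacteristic.

For the resulting solution, $\partial_ip_j=e^{-\varkappa}g_{ij}$ is symmetric. Hence $p_j=\frac12\partial_jL$ for some $L$. Since (2) is homogeneous of degree one in $g$, the formula follows.

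(b) We impose the four equations stating that $h$ is proportional to ${}^Lg^{(\epsilon)}$ and $g$ to ${}^Lg$. An affine coordinate change solves them at one point, with both factors equal to $1$. The symbol consists of the trace-free parts of $a\circ u$ and $b\circ w$. It is invertible when neither $a$ nor $b$ is null. ∎

For general metrics, no scalar factor can be dropped. Dropping $\varkappa$, or setting $\varkappa_1=\varkappa_2$, leaves nine functions, including the four coordinates. They produce $k$-jets depending on $9k^4/24+O(k^3)$ parameters, whereas $k$-jets of metrics have $10k^4/24+O(k^3)$.

## 4 Exact Modelling in Six Dimensions

**Theorem 3.** *Every analytic pseudo-Riemannian six-manifold has an analytic Lagrange chart around each point.*

If $\epsilon=-1$, (3) consists of six equations for six coordinate functions. By (K−), the covector $a=(1,1,0)$, $b=(1,0,1)$ is noncharacteristic, and the Cauchy–Kovalevskaya theorem applies.

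For the rest of this section $\epsilon=1$. By (K+), $\det\sigma$ vanishes identically. We recover the missing direction from the operator $T$.

### 4.1 A flat model with noncharacteristic reduced symbol

Choose signs $\epsilon_i=\pm1$ so that

$$\mathbf g_0=\epsilon_1e^{2y^1}\big((dx^1)^2+(dy^1)^2\big)+\sum_{i=2,3}\epsilon_i\big((dx^i)^2+(dy^i)^2\big)$$

has the signature of $\mathbf g$. This is a flat metric with one plane written in log-polar coordinates, and $\Phi(\mathbf g_0)=0$.

Take coordinates centred at the given point, rescale the matrix of $\mathbf g$ to $\mathbf g(\tau z)$, and pass to these log-polar coordinates. We obtain metrics $\mathbf g_\tau$ which converge to $\mathbf g_0$ on a fixed complex neighbourhood of $0$. Equation (3) is unchanged by constant multiples of the metric. It therefore suffices to solve $\Phi(\varphi^*\mathbf g_\tau)=0$ for one small $\tau>0$, with $\varphi$ near the identity.

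At any nearby metric $\varphi^*\mathbf g_\tau$, look for a solution of $EX=F$ in the form $X=X_f+\tilde X$ with $\tilde u_3=0$. We get

$$E\tilde X+Tf=F, \tag{7}$$

a first order system of six equations for the six unknowns $Y=(f,\tilde X)$.

For $\mathbf g_0$, formula (5) shows that the only nonzero entry of $T(\xi)$ is $T_{11}=4a_1$. Let $t=x^1+x^2+y^3$, so that $dt$ has $a=(1,1,0)$ and $b=(0,0,1)$. Suppose that $\sigma(dt)\tilde X+T(dt)f=0$. Evaluation on the vector $(1,-1,0)\in\ker a\cap\ker b$ gives $f=0$. Then (K+) and $\tilde u_3=0$ give $\tilde X=0$. Thus $dt$ is noncharacteristic for (7).

### 4.2 Convergence

Use linear coordinates $z_1=t,z_2,\dots,z_6$. For a power series put

$$\|F\|_r=\sum_\beta|F_\beta|\,\frac{\beta!}{|\beta|!}\,\eta^{\beta_1}r^{|\beta|}.$$

Multinomial coefficients are supermultiplicative, so this is a Banach algebra norm. A series of finite norm converges near $0$. Let $I$ denote integration in $t$ from $0$. Checking on monomials gives

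$$\|IF\|_r\leq\eta r\|F\|_r,\qquad \Big\|\frac{\partial\, IF}{\partial z_j}\Big\|_r\leq\eta\|F\|_r\ \ (j\geq2),\qquad \Big\|\frac{\partial F}{\partial z_j}\Big\|_{r'}\leq\frac{C_\eta}{r-r'}\|F\|_r,$$

where the last estimate holds for all $j$ and $r'<r$. Let $[\psi]_r$ be the sum of the norms of the derivatives of $\psi=\varphi-\mathrm{id}$ of order at most two.

With $Y=IZ$, system (7) becomes

$$\Big(A^1+\sum_{j\geq2}A^j\frac{\partial}{\partial z_j}I+A^0I\Big)Z=F.$$

The matrices $A^j$ are holomorphic functions of $\tau$, $z$ and the 2-jet of $\psi$. The matrix $A^1$ is invertible when these arguments vanish. Fix $\eta$ small, and then $r_0$ small. A Neumann series inverts this operator with a uniform bound whenever $r\leq r_0$ and $\tau$, $[\psi]_r$ are small.

The variation $\dot\varphi=d\varphi(X)$ involves one derivative of $f$. We have therefore solved the linearized equation with

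$$[\dot\varphi]_{r'}\leq C(r-r')^{-3}\|F\|_r.$$

Apply Newton's method from $\varphi_0=\mathrm{id}$, with radii $r_j=r_0(1+2^{-j})/2$. Put $\delta_j=\|\Phi(\varphi_j^*\mathbf g_\tau)\|_{r_j}$. Taylor's formula in the Banach algebra gives

$$[\varphi_{j+1}-\varphi_j]_{r_{j+1}}\leq C\,8^j\delta_j,\qquad \delta_{j+1}\leq C\,64^j\delta_j^2.$$

Now $\delta_0\to0$ as $\tau\to0$. For small $\tau$, induction gives $\delta_j\leq128^{-j}\delta_0$, and the corrections have total size at most $C\delta_0$. The iteration thus stays in the region where the estimates hold. It converges at radius $r_0/2$ to a real analytic solution near the identity. This proves Theorem 3. ∎

## 5 Einstein Spaces in Eight and More Dimensions

Fix $n\geq4$, a signature and a constant $\lambda$. Let $\mathcal E^k$ be the set of $k$-jets of metrics at a point which satisfy $\mathrm{Ric}=\lambda\mathbf g$ through order $k-2$.

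We use the formal integrability of the Einstein equations, whose only compatibility conditions are the Bianchi identities [6, 7]. It implies that $\mathcal E^k$ is a manifold, that each of its points is the jet of an analytic Einstein metric, and that

$$\dim\mathcal E^k=\tfrac{d(d+1)}2(P_k-P_{k-2})+dP_{k-3},\qquad P_k=\tbinom{k+d}{d}. \tag{8}$$

**Theorem 4.** *There are an integer $k=k(n)$ and an open dense subset $\mathcal U\subset\mathcal E^k$, invariant under coordinate changes, with the following property. If the $k$-jet of an Einstein metric at a point lies in $\mathcal U$, then some neighbourhood of that point contains no smooth Lagrange chart.*

The proof occupies the rest of this section. Put

$$\nu=\tfrac{d(d-1)}2,\qquad M=\tfrac{n(n+1)}2,\qquad \omega_k=\frac{k^{d-1}}{(d-1)!}.$$

The hypothesis $n\geq4$ gives $M-d=n(n-3)/2\geq2$.

### 5.1 Reduction to a linear problem

Let $K_{lij}$ be the trace-free part, in $i,j$, of $\partial_lh_{ij}$. Consider the jets in $\mathcal E^k$ which satisfy (3) through order $k$, with $g$ diagonal at the base point. We distinguish three types:

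- **I.** $\epsilon=1$, and $K\neq0$ at the base point.
- **II.** $\epsilon=1$, and $K$ vanishes through order $k-1$.
- **III.** $\epsilon=-1$, and $y=y_0$ at the base point.

After a linear change of $x$ and $y$, every Lagrange chart of an Einstein metric contains a point of one of these types.

Each type is a semialgebraic set, and so is its orbit under jets of coordinate changes. We will show that these orbits have empty interior. Their closures are then nowhere dense, and the complement of the closures is the required set $\mathcal U$.

Suppose that an orbit has interior. Stratify the type into manifolds and apply Sard's theorem. By equivariance, there is a jet of that type at which every $\gamma\in T\mathcal E^k$ is the sum of a vector tangent to the stratum and a jet of some $\mathcal L_X\mathbf g$. Represent this jet by an exact lift $\mathbf g$ with polynomial $g$ and $N$. For every such $\gamma$ we can then solve

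$$D\gamma=EX\quad\text{through order }k. \tag{9}$$

In type II, the tensor $\gamma-\mathcal L_X\mathbf g$ also satisfies the linearization of $K=0$ through order $k-1$. We include this equation in the system. From now on all linear spaces are complexified.

Let $H^k\subset T\mathcal E^k$ be the subspace where $\operatorname{div}\gamma-\frac12d\operatorname{tr}\gamma$ vanishes through order $k-1$. This imposes at most $dP_{k-1}$ conditions, so (8) gives

$$\dim H^k\geq2\nu\,\omega_k-Ck^{d-2}. \tag{10}$$

We will show that the $\gamma\in H^k$ for which the system is solvable form a space of dimension at most

$$(2\nu-1)\,\omega_k+Ck^{d-2}. \tag{11}$$

Both constants depend only on $n$. For large $k$ this is a contradiction.

### 5.2 Choice of two variables

In type I, $T(\xi)$ does not vanish on $\ker a\cap\ker b$ for generic $\xi$. To see this, suppose that $T(a,0)(v,v)=0$ whenever $a(v)=0$. By (5),

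$$v^iv^j\partial_ig_{jm}=\ell(v)\,g_{mj}v^j$$

for some linear form $\ell$. The tensor $\partial_ig_{jm}-\ell_ig_{jm}$ is then skew in $i,j$ and symmetric in $j,m$, hence zero. This means $K=0$, a contradiction. So $T(a,0)(v,v)\neq0$ for some $a,v$ with $a(v)=0$. A small perturbation within $a(v)=b(v)=0$ makes $a,b$ independent, and the assertion follows.

Put $\Delta_{ij}=a_ib_j-a_jb_i$. A generic complex two-plane $\Sigma$ of covectors at the base point has all the following properties.

1. It is nondegenerate, so it has a null basis $\xi_+=ds$, $\xi_-=dt$, where $s,t$ are linear functions.
2. The four covectors $a(\xi_\pm),b(\xi_\pm)$ are independent, and $g^{-1}$ is nondegenerate on $a(\Sigma)$.
3. On $\Sigma$, the quadratic forms $\Delta_{23},\Delta_{24}$ are coprime and $a_1,b_1$ are independent. In particular, $a',b'$ are independent on $\Sigma\setminus0$.
4. In type I, it contains a covector for which $T(\xi)$ is nonzero on $\ker a\cap\ker b$.

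If $\epsilon=1$, property 2 provides a basis of $\mathbb C^n$ in which, on functions of $s,t$,

$$a=(\partial_s,\partial_t,0,\dots,0),\qquad b=(0,0,\partial_s,\partial_t,0,\dots,0). \tag{12}$$

In type I we use this basis to write $X=X_f+\tilde X$ with $\tilde w_1=0$. This is possible on jets, because it only requires solving $e_1f=w_1$. We put $Y=(f,\tilde X)$ and replace $EX$ in (9) by $E\tilde X+Tf$. In types II and III we put $Y=X$. In each case $Y$ has $d$ components.

Let $Z^k$ be the space of solutions $(\gamma,Y)$, where $\gamma\in H^k$ and $Y$ is a $(k+1)$-jet. Assign **level** $j\geq-1$ to the terms of degree $j$ in $\gamma$ and of degree $j+1$ in $Y$. The lowest nonzero level of a solution satisfies the constant coefficient principal system

$$\Box\gamma=0,\qquad\operatorname{div}\gamma=\tfrac12d\operatorname{tr}\gamma,\qquad D\gamma=\begin{cases}\sigma\tilde X+Tf&\text{(I)},\\ \sigma X&\text{(II, III)}.\end{cases} \tag{13}$$

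In type II it also satisfies

$$b_l\,\big((\gamma(e_i,e_j))-a\circ u\big)^{\text{trace-free}}=0\quad\text{for all }l. \tag{14}$$

Complete $s,t$ to linear coordinates, and filter the polynomial solutions by their degree in the other $d-2$ variables. Each coefficient of the top degree part is a solution depending only on $s,t$. If $\kappa_j$ is the dimension of the space of such two-variable solutions of level $j$, then

$$\dim Z^k\leq\sum_{j=-1}^k\kappa_j\binom{k-j+d-2}{d-2}. \tag{15}$$

### 5.3 Counting the solutions

Let $j\geq4n$. The first two equations in (13) give $\gamma=\gamma_+s^j+\gamma_-t^j$, where

$$\gamma_\pm\in\Pi_\pm:=\{\gamma:\ \gamma(\xi_\pm^\sharp,\cdot)=\tfrac12(\operatorname{tr}\gamma)\,\xi_\pm\},\qquad\dim\Pi_\pm=\nu.$$

**The map $D:\Pi_\pm\to\mathrm{Sym}^2\mathbb C^n$ is onto.** Let $S$ annihilate its image, and write $\xi=\xi_\pm$. Then the block diagonal tensor with blocks $S$ and $-\rho S$ equals

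$$\tfrac12\,\xi^\sharp\circ V-\tfrac12\,\xi(V)\,\mathbf g^{-1}$$

for some vector $V$. The mixed block gives $V=c(a^\sharp,-b^\sharp)$. On the primed indices, $\rho$ is the identity and $h=g$. Adding the two diagonal blocks there and lowering indices gives

$$c\,(a'\otimes a'-b'\otimes b')=\xi(V)\,g',$$

where $g'$ is the primed block of $g$. This block has rank $n-1\geq3$, so $\xi(V)=0$. Independence of $a',b'$ then gives $c=0$. Hence $S=0$.

Now consider the map $(\gamma,Y)\mapsto\partial_s\partial_tY$. Its values are solutions of the principal system with $\gamma=0$ and $Y$ of degree $j-1$. Let $m$ be the dimension of the space of those solutions.

On the kernel of this map, $Y=Y_+s^{j+1}+Y_-t^{j+1}$ has $2d$ parameters, and it prescribes $D\gamma_\pm$. By surjectivity, at most $2(\nu-M)$ parameters remain for $\gamma$. Therefore

$$\kappa_j\leq2\nu-2(M-d)+m\leq2\nu-4+m. \tag{16}$$

It remains to bound $m$.

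**Type I: $m\leq4$.** By (12), every vector in $\ker a\cap\ker b$ at a nonzero covector of $\Sigma$ is the value of a linear function $v(\xi)$ with $a(v)=b(v)=0$ on all of $\Sigma$. Property 4 therefore yields a nonzero binary cubic $T(\xi)(v(\xi),v(\xi))$. As a differential operator it annihilates $f$, so $f$ lies in a space of dimension three.

Suppose that $f=0$, and omit the tildes. In the basis (12), the equation $a\circ u=b\circ w$ forces all components except $u_3,u_4,w_1,w_2$ to vanish. Here we use that the Killing equation in two variables has no nonzero homogeneous solution of degree at least two. With $w_1=0$, the remaining equations are

$$\partial_su_3=\partial_su_4=0,\qquad\partial_tu_3=\partial_sw_2,\qquad\partial_tu_4=\partial_tw_2.$$

They give $u_3=0$ and $u_4=w_2=ct^{j-1}$. This adds one dimension.

**Type II: $m=0$.** By (12) and (14), $a\circ u$ is a multiple of $g$. It vanishes on the annihilator of $a(\Sigma)$, where $g$ is nondegenerate. So $a\circ u=0$, and $u=0$. Then $b\circ w=0$ gives $w=0$.

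**Type III: $m\leq2$.** Consider first the six rows of $\sigma$ with both indices at most $3$. By (K−), their determinant in the corresponding six unknowns vanishes only where $a_1b_1\Delta_{23}=0$. For $(a_2,a_3)=(1,0)$ and $(b_2,b_3)=(0,1)$, it equals $\pm16a_1b_1$. Since it has degree six, it is $\pm16a_1b_1\Delta_{23}^2$.

Adding the rows $(2l),(3l)$ for $l\geq4$ gives a block triangular square matrix with determinant $\pm16a_1b_1\Delta_{23}^{n-1}$. This operator annihilates every solution $X$. So does $a_1b_1\Delta_{24}^{n-1}$.

The coprime binary forms $\Delta_{23}^{n-1}$ and $\Delta_{24}^{n-1}$ generate all forms of degree at least $4n-5$. Since $j\geq4n$, it follows that $a_1b_1X=0$. Hence

$$X=X_1s_1^{j-1}+X_2s_2^{j-1},$$

where $ds_1,ds_2\in\Sigma$ span the zero lines of $a_1$ and $b_1$. Each $X_i$ lies in $\ker\sigma(ds_i)$, which has dimension one by (K−).

**Conclusion of the proof.** For $j<4n$, the numbers $\kappa_j$ are bounded in terms of $n$. In types II and III, (15) and (16) give

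$$\dim Z^k\leq(2\nu-2)\,\omega_k+Ck^{d-2},$$

which implies (11).

In type I they give $\dim Z^k\leq2\nu\,\omega_k+Ck^{d-2}$. But every $f$ with $e_1f=0$ through order $k+1$ yields a solution with $\gamma=0$ and $\tilde X=-X_f$. The $(k+1)$-jets of these functions form a space of dimension $\binom{k+d}{d-1}\geq\omega_k$. The image of $Z^k$ in $H^k$ therefore satisfies (11) in this case too.

This contradicts (10) for large $k$ and proves Theorem 4. ∎

## 6 Outlook and Conclusions

Riemannian Einstein metrics are analytic in harmonic coordinates [8]. Theorems 1, 3 and 4 therefore give a sharp answer.

**Corollary.** *Let $n\geq2$ and $\lambda\in\mathbb R$. Every Riemannian metric of dimension $2n$ with $\mathrm{Ric}=\lambda\mathbf g$ is locally the Sasaki lift of a generalized Lagrange space if and only if $n\leq3$. The same holds for analytic Einstein metrics of any fixed signature, with the lift (2)–(3).*

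The auxiliary vierbeins of [1] can thus be removed for all smooth four-dimensional spacetimes and for all analytic six-dimensional internal spaces. They cannot be removed for a generic Ricci-flat background in ten dimensions.

Two questions remain open here. We do not know whether Theorem 3 holds for all smooth metrics. We also do not know whether the conformal factor in Theorem 2(a), which is needed for general metrics, can be dropped for Einstein metrics.

## Appendix

### A.1 A tame right inverse

Let $q$ be a real quartic form on $\mathbb R^4$ with $\nabla q\neq0$ away from $0$. On the torus $\mathbb R^4/(8\mathbb Z)^4$ consider systems

$$\mathcal P_c=q(\partial_z)+\sum_{|\beta|\leq4}c_\beta(z)\,\partial_z^\beta.$$

The coefficients are real and smooth. They are scalar for $|\beta|=4$ and are matrices otherwise.

**Lemma A.** *For $c$ in a $C^r$ neighbourhood of $0$, with $r$ fixed, there is a smooth tame family of real linear operators $R_c$ with $\mathcal P_cR_cF=F$ on $\bar B$.*

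*Proof.* In this proof $\|\cdot\|_s$ is the Sobolev norm and $\Lambda=(1-\Delta)^{1/2}$. Choose a smooth $\chi\geq0$ which vanishes exactly on $\bar B$ and equals $1$ for $|z|\geq2$. For $0\leq\delta\leq1$ put

$$Q=\chi\Lambda^4\chi+\delta\Lambda^4,\qquad\mathcal A=\mathcal P_c+iQ.$$

*Step 1: an estimate with arbitrary lower order terms.* Let $\mathcal B$ be a third order matrix differential operator, not necessarily small, with coefficients bounded in $C^{r-1}$. We claim that

$$\|U\|_3\leq C\big(\|(\mathcal A+\mathcal B)U\|_0+\|U\|_0\big), \tag{17}$$

uniformly in $\delta$ and small $c$.

Let $p$ be the principal symbol of $\mathcal P_c$. Put $\varpi=\theta(z)\,z\cdot\nabla q(\xi)\langle\xi\rangle^{-3}$, where $\theta=1$ for $|z|\leq3$ and $\theta$ is supported in $|z|<4$. Since $\nabla q\neq0$ and $c$ is small in $C^1$, there is a fixed $\alpha>0$ with

$$\{p,\varpi\}\geq\alpha|\xi|^3\qquad(|z|\leq3,\ |\xi|\geq1).$$

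Let $W=\mathrm{Op}(\langle\xi\rangle^{3/2}e^{\mu\varpi})$ and $V=WU$, and commute $W$ through $\mathcal A+\mathcal B$. The commutator with $iQ$ acts on $V$ with a real principal symbol of order three. It therefore contributes only an order two term to the imaginary part. The symbol calculus [9, §18.1] gives

$$\operatorname{Im}\langle W(\mathcal A+\mathcal B)U,V\rangle\geq\mu\operatorname{Re}\langle\mathrm{Op}(\{p,\varpi\})V,V\rangle+\|\chi V\|_2^2-C_0\|V\|_{3/2}^2-C_\mu\|U\|_{5/2}^2,$$

where $C_0$ does not depend on $\mu$.

Choose $\mu$ with $\mu\alpha\geq C_0+2$. For any $C_1$ we have $\|\chi V\|_2^2\geq C_1\|\chi V\|_{3/2}^2-C\|V\|_1^2$. Choose $C_1$ so that

$$\mu\{p,\varpi\}+C_1\chi^2|\xi|^3\geq(C_0+2)|\xi|^3$$

on the whole torus for $|\xi|\geq1$. By Gårding's inequality, the imaginary part above is at least $\|V\|_{3/2}^2-C\|U\|_{5/2}^2$. It is also at most $C\|(\mathcal A+\mathcal B)U\|_0\|V\|_{3/2}$. Ellipticity of $W$ and interpolation give (17). Only a fixed number of derivatives of the coefficients has been used, and this determines $r$.

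*Step 2: injectivity.* For small $c$ and $\delta$ we have $\|U\|_0\leq C\|\mathcal AU\|_0$. Otherwise (17) and compactness give a nonzero $U\in H^3$ with

$$\big(q(\partial_z)+i\chi\Lambda^4\chi\big)U=0.$$

Pairing with $U$ and taking imaginary parts gives $\chi U=0$. So $U$ is supported in $\bar B$ and solves $q(\partial_z)U=0$. The Fourier transform on $\mathbb R^4$ gives $U=0$, a contradiction.

*Step 3: higher derivatives.* Differentiate $\mathcal AU=F$ exactly $s$ times. The vector of all derivatives of $U$ of order $s$ solves a system of the form in (17). Here $\mathcal B$ collects the terms in which one derivative falls on a top order coefficient.

The remaining terms contain at most $s+2$ derivatives of $U$, and at most $s+4$ derivatives in total. By interpolation, their $L^2$ norms are bounded by $C_s(\|U\|_{s+2}+\|c\|_{C^{s+4}}\|U\|_0)$. Absorbing the lower norms and using Step 2 gives

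$$\|U\|_{s+3}\leq C_s\big(\|F\|_s+\|c\|_{C^{s+4}}\|F\|_0\big). \tag{18}$$

The neighbourhood of $c=0$ does not depend on $s$.

*Step 4: existence.* For $\delta>0$, the operator $\mathcal A$ is elliptic and is homotopic through elliptic operators to $i\Lambda^4$. It has index zero, so it is invertible by Step 2. Letting $\delta\to0$ in (18) shows that $\mathcal A$ is also invertible on $C^\infty$ for $\delta=0$.

The inverse is tame by (18) and continuous in $c$ by the resolvent identity. Hence it is smooth tame [5, Theorems I.5.3.1 and II.3.1.1]. Since $\mathcal P_c$ is real and $\chi=0$ on $\bar B$, we may take $R_cF=\operatorname{Re}\mathcal A^{-1}F$ with $\delta=0$. ∎

### A.2 Historical and bibliographical comments

Generalized Lagrange spaces and their lifts are treated by Miron and Anastasiei [4], and compatible metrics on tangent manifolds by Vaisman [10]. The reflection (2) is the usual way to obtain a Lorentz metric from a Riemannian metric and a direction field.

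The closest normal form theorems known to us are the diagonalization of smooth three-metrics by DeTurck and Yang [11] and the block diagonalization of analytic four-metrics by Grant and Vickers [12]. The latter problem also has an identically degenerate symbol. Both prescribe the vanishing of off-diagonal terms, whereas (3) leaves $N$ free and relates the two diagonal blocks.

Local solvability for nonlinear systems of real principal type is due to Nakamura and Maeda [13] and to Goodman and Yang [14]. Lemma A is a special case of that theory, proved here by the standard devices of an escape function and complex absorption. Section 4.2 uses the Kolmogorov–Moser form of Newton's method [15], with majorant norms of the kind used by Wagschal [16].
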